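# The tail σ-algebra of a multi-type branching process with time-dependent branching rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tail σ-algebra of a $d$-type branching process whose offspring laws depend arbitrarily on time, under the non-degeneracy assumptions of Dolgopyat, Hebbar, Koralov and Perlman. It is generated by the limits of $r\le d$ linear martingales, which are singled out by a series criterion involving only the mean matrices. The case $r=0$ is almost sure extinction. On the event of survival the limits have a joint density. Under two further mild assumptions, the deviation of the population from an explicit linear function of these limits is asymptotically Gaussian. For constant rates, $r$ is the number of eigenvalues whose squared modulus exceeds the Perron root.

## 1. Introduction

A branching process that survives makes its important random choices early. Once the population is large it follows the mean dynamics closely, and the early fluctuations persist as random constants. The best known of these is the limit of the population size divided by its expectation [13]. When there are several types, the composition of the population may carry further constants [14]. These constants determine what can be learned by counting a late generation, for example about the founders of a cell colony or about the symbol at the root of a noisy tree network [16].

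This paper concerns multi-type processes whose offspring laws change from one generation to the next in an arbitrary way. Dolgopyat, Hebbar, Koralov and Perlman [6] associated with such a process a sequence $\Lambda_n$, comparable to the expected population size. They proved that survival is possible exactly when $\sum 1/\Lambda_n<\infty$, and they characterized the processes with an exponential Yaglom limit. For the processes that can survive, earlier work describes the leading order of growth: convergence of the normalized population [2, 10] and continuity of its limit [4]. See [11] for one type and [7] for random rates.

More is known for constant rates. Let $\lambda_1>1$ be the Perron root of the mean matrix. Kesten and Stigum [14] showed that an eigenvalue with $|\lambda|^2>\lambda_1$ produces a random constant, while the other eigenvalues produce Gaussian fluctuations (see also [9]). Such limit theorems do not say whether the list of constants is complete, since information could also be stored in nonlinear or arithmetic features of the population. Completeness is a statement about the tail σ-algebra. Lootgieter [15] identified this σ-algebra for one type, and Blackwell and Kendall [3] treated independent pure birth processes. For a fixed noisy channel on a regular tree, Mossel and Peres [16] proved that the census of a late generation forgets the root when no eigenvalue other than $\lambda_1$ passes the Kesten–Stigum threshold. We know of no description of the tail σ-algebra for general multi-type processes, even with constant rates.

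We give such a description for every process covered by [6]. Let $A_n$ be the mean matrices. The tail σ-algebra is generated by the limits of the martingales $\langle Z_n,h_n\rangle$ for which

$$h_n=A_nh_{n+1},\qquad \sum_n\Lambda_n|h_n|^2<\infty .$$

For the positive solution of the recursion, the series is comparable to $\sum 1/\Lambda_n$. Thus the extinction criterion of [6] and the Kesten–Stigum threshold are two cases of one condition, which accounts for everything that the process remembers. No lattice condition, invertibility, or regularity in time is needed. We also prove that the limits have a joint density, and that the remaining fluctuations are Gaussian.

The main proof steers the difference of two populations to zero and pays for the steering by a change of measure. The link between bounded harmonic functions and controllability is known for Ornstein–Uhlenbeck processes [5, 17]. Coupling combined with a change of measure is used for diffusions in [1], and a coupling of two large censuses is used in [16]. The difficulties here are that the state lies on a lattice, that the offspring covariances may degenerate, and that the difference of two populations generates noise of its own. The possibility of having no children turns out to supply all the randomness that the steering needs.

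The results are stated in Section 2 and proved in Sections 3–5. Section 6 applies them to constant rates, random rates, and reconstruction. Two auxiliary statements are proved in the appendices.

## 2. Notation and statement of main results

Let $S=\{1,\dots,d\}$ be the set of types. A particle of type $i$ in generation $n$ is replaced, independently of the other particles and of the past, by a population distributed as $\xi_{n,i}\in\mathbb Z_+^d$. The population at time $n$ is the row vector $Z_n$. We allow $Z_0$ to be random, with finitely many values. Put $\mathcal F_n=\sigma(Z_0,\dots,Z_n)$, and let $\mathbb P_{n,z}$ be the law of the process started from $z$ at time $n$. The tail σ-algebra is

$$\mathcal T=\bigcap_n\sigma(Z_n,Z_{n+1},\dots).$$

The Euclidean norm is denoted by $|\cdot|$. As in [6], we assume that there are $\varepsilon_0,K_0>0$ such that, for all $n$ and all $i,j\in S$:

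1. $\mathbb P(\xi_{n,i}(j)\ge2)\ge\varepsilon_0$.
2. $\mathbb P(\xi_{n,i}=0)\ge\varepsilon_0$.
3. $\mathbb E|\xi_{n,i}|^2\le K_0$.

In particular, $\varepsilon_0\le1/2$. Positive constants $c,C$, and those implicit in $\asymp$, may depend on the process but not on the time indices or on the vectors being estimated.

Let $A_n(i,j)=\mathbb E\xi_{n,i}(j)$ and $M_{k,n}=A_k\cdots A_{n-1}$, with $M_{n,n}$ the identity. We use the following facts from [6, Section 2].

- There are column vectors $v_n$, with entries $\asymp1$ that sum to one, and numbers $\lambda_n\asymp1$, such that $A_nv_{n+1}=\lambda_nv_n$. They are determined by $A_n,A_{n+1},\dots$
- If $\Lambda_n=\lambda_0\cdots\lambda_{n-1}$, then every entry of $M_{k,n}$, $k<n$, is $\asymp\Lambda_n/\Lambda_k$.
- From any non-zero initial population, extinction is almost sure if and only if $\sum_n1/\Lambda_n=\infty$.

Define

$$R_n=\sum_{k\ge n}\frac1{\Lambda_k},\qquad p_n=\frac{v_n}{\Lambda_n},\qquad \mu_n=(1,\dots,1)M_{0,n},\qquad \Pi_nx=x-\langle x,p_n\rangle\mu_n .$$

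The entries of $\mu_n$ are $\asymp\Lambda_n$, and $\langle\mu_n,p_n\rangle=1$. Also $|\Pi_nx|\le C|x|$ and $\Pi_{n+1}(xA_n)=(\Pi_nx)A_n$.

A *solution* is a sequence $h=(h_n)_{n\ge0}$ of real column vectors with $h_n=A_nh_{n+1}$. For a solution, $\langle Z_n,h_n\rangle$ is a martingale. Put

$$\mathcal E_n(h)=\sum_{k\ge n}\Lambda_k|h_k|^2,\qquad \mathcal H=\{\text{solutions }h:\ \mathcal E_0(h)<\infty\},\qquad r=\dim\mathcal H .$$

Each $\mathcal E_n$ is a positive definite quadratic form on $\mathcal H$. The sequence $p=(p_n)$ is a solution, and $\mathcal E_n(p)\asymp R_n$. Since $\lambda_n\asymp1$ and the matrices $A_n$ are bounded,

$$R_n\le CR_{n+1},\qquad \mathcal E_n(h)\le C\mathcal E_{n+1}(h). \tag{2.1}$$

For a row vector $x$, define the seminorm

$$\|x\|_n=\sup\{\langle x,h_n\rangle:\ h\in\mathcal H,\ \mathcal E_n(h)\le1\}.$$

The next proposition, proved in Appendix A, collects the linear algebra that we need.

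**Proposition 2.1.** *Under Assumptions 1–3, there is $\theta\in(0,1)$ such that the following hold.*

*(a) For $k\le n$ and every $x$,*

$$\frac{|(\Pi_kx)M_{k,n}|}{\Lambda_n}\le C\theta^{n-k}\frac{|x|}{\Lambda_k}.$$

*(b) We have $r\le d$, and $r\ge1$ if and only if $R_0<\infty$. If $r\ge2$, then $R_n\le C\theta^{2n}$.*

*(c) For every $x$ and $n$ there are $l\ge n$ and row vectors $a_n,\dots,a_l$ with*

$$\sum_{k=n}^l\frac{|a_k|^2}{\Lambda_k}\le\|x\|_n^2+1,$$

*such that the sequence defined by $x_n=x$ and $x_{k+1}=(x_k-a_k)A_k$ satisfies $x_l=a_l$.*

For $h\in\mathcal H$, the limit $W^h=\lim\langle Z_n,h_n\rangle$ exists almost surely and in $L^2$ (Lemma 3.1). We write $X_n=\langle Z_n,p_n\rangle$ and $X=\lim X_n$. If $r\ge1$, fix a basis $h^1=p,h^2,\dots,h^r$ of $\mathcal H$ and put

$$W=(W^{h^1},\dots,W^{h^r}).$$

If $r=0$, put $W=0$. Our main result is the following.

**Theorem 2.2.** *Under Assumptions 1–3, $\mathcal T=\sigma(W)$ up to null sets.*

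Equivalently, every bounded martingale of the form $f_n(Z_n)$ equals $\mathbb E(\Phi(W)\mid Z_n)$ for some bounded Borel function $\Phi$. The next theorem shows that none of the $r$ coordinates is redundant.

**Theorem 2.3.** *Suppose that Assumptions 1–3 hold and $r\ge1$. Then $W=0$ on the event of extinction, and $X>0$ almost surely on the event of survival. The law of $W$, restricted to the event of survival, is absolutely continuous with respect to Lebesgue measure on $\mathbb R^r$.*

**Remark.** Suppose that $d=2$ and that $A_n$ has eigenvectors $(1,1)^T$ and $(1,-1)^T$, with eigenvalues $m_n$ and $m_n\vartheta_n\ne0$. Then $r=2$ if and only if

$$\sum_n\ \prod_{k<n}(m_k\vartheta_k^2)^{-1}<\infty.$$

If $m_k\vartheta_k^2=1+\beta/k$ for large $k$, this means $\beta>1$. The answer is therefore not determined by exponential growth rates.

**Remark.** Assumption 2 cannot be dropped from Theorem 2.2. If every particle has one or three children, with equal probabilities, the parity of $Z_n$ is conserved. For $Z_0$ uniform on $\{1,2\}$ it is not a function of $W$, because the two conditional laws of $W$ have positive densities on $(0,\infty)$.

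To describe the fluctuations we need two more assumptions.

4. The variables $|\xi_{n,i}|^2$ are uniformly integrable.
5. $\sum_i\operatorname{Var}\langle\xi_{n,i},a\rangle\ge\varepsilon_0|a|^2$ for all $n$ and $a$.

On sequences $g=(g_k)_{k\ge1}$ of column vectors, consider the quadratic form

$$\mathcal V(g)=\sum_{k\ge0}\sum_i\mu_k(i)\operatorname{Var}\langle\xi_{k,i},g_{k+1}\rangle\ \asymp\ \sum_{k\ge1}\Lambda_k|g_k|^2 .$$

It defines a Hilbert space that contains $\mathcal H$. For $n\ge1$ and $a\in\mathbb R^d$, take the orthogonal decomposition

$$(M_{1,n}a,\ M_{2,n}a,\ \dots,\ M_{n,n}a,\ 0,\ 0,\dots)=h^{n,a}+g^{n,a},\qquad h^{n,a}\in\mathcal H,\quad g^{n,a}\perp\mathcal H .$$

Define a random vector $\hat Z_n$ and a symmetric matrix $\Sigma_n$ by

$$\langle\hat Z_n,a\rangle=W^{h^{n,a}},\qquad \langle a,\Sigma_na\rangle=\mathcal V(g^{n,a}).$$

Thus $\hat Z_n$ is a deterministic linear function of $W$. The matrix $\Sigma_n$ is positive definite, because $a=g^{n,a}_n-A_ng^{n,a}_{n+1}$.

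**Theorem 2.4.** *Suppose that Assumptions 1–5 hold and $r\ge1$. Then*

$$\big(W,\ (Z_n-\hat Z_n)\Sigma_n^{-1/2}\big)\to\big(W,\ \sqrt X\,\mathcal N\big)$$

*in distribution, where $\mathcal N$ is a standard Gaussian vector in $\mathbb R^d$ independent of $W$.*

No division into small, critical and large eigenvalues is needed here. We have three corollaries of the first two theorems.

**Corollary 2.5.** *Under Assumptions 1–3, for any two initial populations $z,z'$,*

$$\lim_{n\to\infty}\|\mathbb P_{0,z}(Z_n\in\cdot)-\mathbb P_{0,z'}(Z_n\in\cdot)\|_{TV}=\|\mathbb P_{0,z}(W\in\cdot)-\mathbb P_{0,z'}(W\in\cdot)\|_{TV}.$$

**Corollary 2.6.** *(a) Suppose that the rates are constant, the second moments are finite, and extinction is possible from every type. Let the mean matrix $A$ be primitive, with Perron root $\lambda_1>1$. Let $E$ be the real invariant subspace of $A$ corresponding to the eigenvalues with $|\lambda|^2>\lambda_1$. Then the conclusions of Theorems 2.2 and 2.3 hold for the limits of $\langle Z_n,(A|_E)^{-n}h\rangle$, with $h$ running over a basis of $E$.*

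*(b) Suppose that the offspring laws form a stationary ergodic sequence satisfying Assumptions 1–3, and that $A_0$ is invertible with $\log\|A_0^{-1}\|$ integrable. Let $\gamma_1\ge\dots\ge\gamma_d$ be the Lyapunov exponents of $M_{0,n}$. Then, for almost every realization of the offspring laws,*

$$r=\#\{j:\ 2\gamma_j>\gamma_1\}.$$

For the last corollary, suppose that the number of children in generation $n$ has a law that does not depend on the parent's type and has mean $m_n$. The children choose their types independently, according to an invertible stochastic matrix $Q_n$. *Census reconstruction* is possible if the limit in Corollary 2.5 is positive for some pair of single ancestors.

**Corollary 2.7.** *In this model, under Assumptions 1–3, census reconstruction is possible if and only if some non-constant vector $\varphi$ satisfies*

$$\sum_n\frac{|(Q_0\cdots Q_{n-1})^{-1}\varphi|^2}{m_0\cdots m_{n-1}}<\infty .$$

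This is a time-dependent counterpart, for random trees, of the theorem of Mossel and Peres. Their deterministic trees do not satisfy Assumption 2 and are not covered.

## 3. Linear martingales and survival

**Lemma 3.1.** *Suppose that Assumptions 1–3 hold and $R_0<\infty$.*

*(a) For $h\in\mathcal H$, the martingale $\langle Z_n,h_n\rangle$ converges almost surely and in $L^2$, and*

$$\mathbb E\big((W^h-\langle Z_n,h_n\rangle)^2\mid\mathcal F_n\big)\le CX_n\mathcal E_n(h).$$

*The same bound holds under every $\mathbb P_{n,z}$.*

*(b) We have $|Z_n-X\mu_n|/\Lambda_n\to0$ almost surely and in $L^2$. Moreover,*

$$\frac{\big(\mathbb E|Z_n-X\mu_n|^2\big)^{1/2}}{\Lambda_n}\le C\sqrt{R_n}+C\sum_{k\le n}\theta^{n-k}\Lambda_k^{-1/2}. \tag{3.1}$$

*(c) Almost surely, the process survives if and only if $X>0$.*

*Proof.* Let $\eta_0=Z_0$ and $\eta_k=Z_k-Z_{k-1}A_{k-1}$ for $k\ge1$. Since $|Z_k|\asymp\Lambda_kX_k$ and $X_k$ is a martingale, Assumption 3 gives

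$$\mathbb E(|\eta_k|^2\mid\mathcal F_n)\le C\Lambda_kX_n,\qquad k>n .$$

The increments of $\langle Z_k,h_k\rangle$ are $\langle\eta_k,h_k\rangle$, and (a) follows.

For (b), write

$$Z_n-X\mu_n=(X_n-X)\mu_n+\sum_{k\le n}(\Pi_k\eta_k)M_{k,n}.$$

By Proposition 2.1(a), the norm of the last sum is at most $C\Lambda_n\sum_{k\le n}\theta^{n-k}|\eta_k|/\Lambda_k$. This gives (3.1). Also $\sum_k\mathbb E|\eta_k|^2/\Lambda_k^2\le CR_0$, so $\eta_k/\Lambda_k\to0$ almost surely. This gives the almost sure convergence.

For (c), we first bound the survival probability, using a version of the estimate in [6]. Fix $N$, and put $q_n(i)=\mathbb P_{n,e_i}(Z_N\ne0)$ and $D_n=\langle\mu_n,q_n\rangle$. For $q\in[0,1]^d$, the function

$$\xi\mapsto\langle\xi,q\rangle-1+\prod_j(1-q(j))^{\xi(j)}$$

is non-negative and non-decreasing on $\mathbb Z_+^d$, and equals $q(j)^2$ at $2e_j$. By Assumption 1,

$$q_n(i)\le(A_nq_{n+1})(i)-\varepsilon_0\max_jq_{n+1}(j)^2,\qquad n<N.$$

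Hence $D_n\le D_{n+1}-cD_{n+1}^2/\Lambda_{n+1}$, and so $1/D_n\ge1/D_{n+1}+c/\Lambda_{n+1}$. Summing and letting $N\to\infty$, we obtain

$$\mathbb P(\text{survival}\mid\mathcal F_n)\le\min(1,\ CX_n/R_n).$$

On the other hand, (a) and the Cauchy–Schwarz inequality give

$$\mathbb P(X>0\mid\mathcal F_n)\ge\frac{X_n}{X_n+CR_n}\ge c\,\mathbb P(\text{survival}\mid\mathcal F_n).$$

Letting $n\to\infty$ and applying Lévy's zero–one law shows that $X>0$ almost surely on survival. The converse is clear. ∎

## 4. The tail σ-algebra

*Proof of Theorem 2.2.* The vector $W$ is $\mathcal T$-measurable. All paths that are eventually zero belong to the same tail events, so $\mathcal T$ is trivial on the event of extinction. This settles the case $r=0$, and we assume that $R_0<\infty$.

We regard $F\in\mathcal T$ as a set of paths and put $f_n(z)=\mathbb P_{n,z}(F)$. Then $f_n(Z_n)\to1_F$ almost surely. Suppose that $F$ does not agree almost surely with any event in $\sigma(W)$. We will find two nearby states at which $f_n$ is close to $1$ and to $0$, and then show that this is impossible.

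**Step 1: two nearby states.** Let $Z,Z'$ be copies of the process that have the same value of $W$ and are conditionally independent given $W$. Then

$$\mathbb P(Z\in F,\ Z'\notin F)=\mathbb E\big[\mathbb P(F\mid W)(1-\mathbb P(F\mid W))\big]>0 .$$

By Lemma 3.1(c), the event $\{X=0\}$ does not contribute. Thus, for some $\delta'>0$, the event

$$\Omega^*=\{Z\in F,\ Z'\notin F,\ X>\delta'\}$$

has positive probability.

For $\delta>0$, define

$$G_n=\{Z_k(i)\ge2\delta\Lambda_k\text{ for all }k\ge n,\ i\in S\}.$$

By Lemma 3.1(b), we can fix $\delta$ so that $\{X>\delta'\}\subset\bigcup_mG_m$ almost surely. For $n\ge m$ we have $\mathbb P_{n,Z_n}(G_n)\ge\mathbb P(G_m\mid\mathcal F_n)$. Therefore $\mathbb P_{n,Z_n}(G_n)\to1$ almost surely on $\Omega^*$.

We distinguish two cases.

*Case I: the sequence $R_n\theta^{-n}$ is bounded.* For each $n$, choose a basis of $\mathcal H$ that is orthonormal for $\mathcal E_n$. Then $\|x\|_n^2$ is the sum of $\langle x,h_n\rangle^2$ over this basis. The two copies have the same limits $W^h$, so Lemma 3.1(a) gives

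$$\mathbb E\|Z_n-Z'_n\|_n^2\le C.$$

*Case II: the sequence $R_n\theta^{-n}$ is unbounded.* There are infinitely many $n$ such that $R_k\le\theta^{k-n}R_n$ for all $k\le n$. Since $1/\Lambda_k\le R_k$, for these $n$ the bound (3.1) gives

$$\mathbb E|Z_n-Z'_n|^2\le C\Lambda_n^2R_n.$$

Now apply Egorov's theorem on $\Omega^*$, together with Chebyshev's inequality. We obtain a constant $L$ and, for infinitely many $n$, deterministic states $z=z_n$ and $z'=z_n'$ such that

$$f_n(z)\to1,\qquad f_n(z')\to0,\qquad \mathbb P_{n,z}(G_n)\to1,\qquad \frac{|z-z'|}{\Lambda_n}\to0, \tag{4.1}$$

and

$$\|z-z'\|_n\le L\quad\text{in Case I},\qquad |z-z'|\le L\Lambda_n\sqrt{R_n}\quad\text{in Case II}. \tag{4.2}$$

All limits below are taken along this sequence of $n$.

**Step 2: controlled differences.** Put $\rho=1-\varepsilon_0$. By Assumption 2, reproduction can be carried out in two stages. A particle is *active* with probability $\rho$, and otherwise has no children. An active particle of type $i$ at time $k$ has offspring law

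$$\tilde P_{k,i}=\rho^{-1}\big(\operatorname{Law}(\xi_{k,i})-\varepsilon_0\delta_0\big).$$

These laws have mean matrix $A_k/\rho$ and bounded second moments.

A *controlled difference* is a $\mathbb Z^d$-valued process $(Y_k)_{k\ge n}$ whose steps have the following three parts.

(i) Each coordinate is thinned: $\tilde Y_k(i)$ is $\operatorname{sgn}Y_k(i)$ times an independent $\operatorname{Bin}(|Y_k(i)|,\rho)$ variable.

(ii) A control $u_k\in\mathbb Z^d$, which is a prescribed function of $k$ and $\tilde Y_k$, is added. This gives $b_k=\tilde Y_k+u_k$.

(iii) For each $i$, we take the sum of $|b_k(i)|$ independent vectors with law $\tilde P_{k,i}$ and multiply it by $\operatorname{sgn}b_k(i)$. The total over $i$ is $Y_{k+1}$.

The following lemma is proved at the end of the section.

**Lemma 4.1.** *Let $z,z'\in\mathbb Z_+^d$ and $n<N$. Let $Y$ be a controlled difference with $Y_n=z'-z$, and put*

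$$I=\mathbb E\sum_{k=n}^{N-1}\frac{|u_k|^2}{\Lambda_k},$$

$$\varepsilon=\mathbb P(Y_N\ne0)+\mathbb P\big(|Y_k|>\delta\Lambda_k\text{ for some }n\le k<N\big)+1-\mathbb P_{n,z}(G_n).$$

*Then, for every $F\in\mathcal T$,*

$$f_n(z)\le\varepsilon+C_\delta(1+I)\Big(R_n+\frac1{|\log f_n(z')|}\Big).$$

**Step 3: Case I.** Apply Proposition 2.1(c) to $x=z'-z$. Let $N=l+1$ and $L_1^2=L^2+1$. Put

$$\Delta=\sum_{k=n}^{l}\frac{1+|x_k|+|a_k|}{\Lambda_k}.$$

We first show that $\Delta\to0$. By the Cauchy–Schwarz inequality,

$$\sum_{j=k}^l\frac{|a_j|}{\Lambda_j}\le L_1\sqrt{R_k}.$$

Since $x_l=a_l$, it follows that

$$|\langle x_k,p_k\rangle|=\Big|\sum_{j=k}^l\langle a_j,p_j\rangle\Big|\le CL_1\sqrt{R_k}.$$

By Proposition 2.1(a),

$$\frac{|\Pi_kx_k|}{\Lambda_k}\le C\theta^{k-n}\frac{|x|}{\Lambda_n}+C\sum_{j=n}^{k-1}\theta^{k-j}\frac{|a_j|}{\Lambda_j}.$$

Summing over $k$, we get

$$\Delta\le C\Big(R_n+\frac{|x|}{\Lambda_n}+L_1\sum_{k\ge n}\sqrt{R_k}\Big).$$

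This tends to zero by (4.1) and the bound $R_k\le C\theta^k$.

Let $b_k$ be an integer vector nearest to $\rho(x_k-a_k)$, and use the control $u_k=b_k-\tilde Y_k$. Since $b_l=0$, we have $Y_N=0$. The mean of $Y_{k+1}$ is $b_kA_k/\rho=x_{k+1}+O(1)$, and $Y_{k+1}$ is a signed sum of at most $C|b_k|$ independent vectors. Therefore

$$\mathbb E|Y_{k+1}-x_{k+1}|^2\le C(1+|x_k|+|a_k|).$$

Since $Y_n=x_n$, this implies

$$\sum_{k=n}^l\frac{\mathbb E|Y_k-x_k|^2+\mathbb E|Y_k|}{\Lambda_k}\le C\Delta . \tag{4.3}$$

Write

$$u_k=\big(b_k-\rho(x_k-a_k)\big)-\rho a_k+\rho(x_k-Y_k)+(\rho Y_k-\tilde Y_k).$$

The first term is bounded, and the last has second moment at most $C\,\mathbb E|Y_k|$. Thus (4.3) gives $I\le C(L_1^2+\Delta)$. It also gives

$$\mathbb P\big(|Y_k|>\delta\Lambda_k\text{ for some }k<N\big)\le C\Delta/\delta.$$

So $I$ is bounded and $\varepsilon\to0$. Lemma 4.1 yields $f_n(z)\to0$, contradicting (4.1).

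**Step 4: Case II.** Here we cannot afford to follow a prescribed trajectory. Instead we remove the excess particles at a constant rate.

Let $w$ be the coordinatewise maximum of $z$ and $z'$. Start from $Y_n=z'-w\le0$, and use the control

$$u_k(i)=\min(J,|\tilde Y_k(i)|),\qquad J=\lceil K/\sqrt{R_n}\,\rceil,$$

where $K\ge1$ will be chosen below. Then $Y_k\le0$ for all $k$, and zero is absorbing. The variables $T_k=-\langle Y_k,p_k\rangle$ are non-negative and satisfy

$$\mathbb E(T_{k+1}\mid Y_k)=T_k-\rho^{-1}\,\mathbb E(\langle u_k,p_k\rangle\mid Y_k). \tag{4.4}$$

By (4.2), $T_n\le CL\sqrt{R_n}$.

If $Y_{k+1}\ne0$, then some coordinate of $u_k$ equals $J$, and so $\langle u_k,p_k\rangle\ge cJ/\Lambda_k$. Choose $N$ with $\sum_{k=n}^{N-1}1/\Lambda_k\ge R_n/2$. Taking expectations in (4.4) and summing, we obtain

$$cJR_n\,\mathbb P(Y_N\ne0)\le CL\sqrt{R_n}.$$

Thus $\mathbb P(Y_N\ne0)\le1/4$ if $K$ is a sufficiently large constant.

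For large $n$ we have $I\le dJ^2R_n\le4dK^2$. The maximal inequality for the supermartingale $T_k$ gives

$$\mathbb P\big(|Y_k|>\delta\Lambda_k\text{ for some }k\big)\le CT_n/\delta\to0 .$$

Finally, $\mathbb P_{n,w}(G_n)\ge\mathbb P_{n,z}(G_n)\to1$ by the branching property. Lemma 4.1, applied to the pair $(w,z')$, gives

$$f_n(w)\le\tfrac14+o(1).$$

The same argument for the pair $(w,z)$ and the event $F^c$ gives $1-f_n(w)\le\frac14+o(1)$. These two bounds are incompatible, and the theorem is proved. ∎

The proof of Lemma 4.1 uses the following estimate from Appendix B. We write $H(\cdot\,|\,\cdot)$ for relative entropy.

**Lemma 4.2.** *Let $m\ge1$, and let $\beta$ be the law $\operatorname{Bin}(m,\rho)$. For $u\in\mathbb Z$, put $\beta_u(j)=\beta(j\oplus u)$, where $\oplus$ is addition modulo $m+1$ on $\{0,\dots,m\}$. Then*

$$H(\beta\,|\,\beta_u)\le\frac{Cu^2}m,\qquad \beta\{j:\ j\oplus u\ne j+u\}\le C\Big(\frac1m+\frac{u^2}{m^2}\Big).$$

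*Proof of Lemma 4.1.* We define two laws, $\mathbb Q$ and $\mathbb Q'$, for a pair of processes $(Z_k,Z'_k)_{n\le k\le N}$ starting from $(z,z')$. Put $m_k(i)=\min(Z_k(i),Z'_k(i))$. Step $k$ is carried out as follows.

First, each of the $|Z_k'(i)-Z_k(i)|$ excess particles of type $i$ is declared active with probability $\rho$, independently. The signed counts of these active particles determine the control, as in (ii).

Second, an *alarm* is raised if $m_k(i)<\delta\Lambda_k$ for some $i$. Let $u_k^*$ be the control if there has been no alarm so far, and zero otherwise. Among the remaining $m_k(i)$ particles of type $i$, the numbers of active ones in the two populations are

$$B_k(i)\qquad\text{and}\qquad B'_k(i)=B_k(i)\oplus u_k^*(i).$$

Under $\mathbb Q$, the $B_k(i)$ are conditionally independent with laws $\operatorname{Bin}(m_k(i),\rho)$. Under $\mathbb Q'$, this is true of the $B'_k(i)$ instead. An alarm is also raised if $B_k'\ne B_k+u_k^*$. We call this event a *wrap-around*.

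Third, the active particles of each type are numbered in each population. The $j$-th active particles of type $i$ in the two populations receive the same offspring vector, with law $\tilde P_{k,i}$. These vectors are independent for different $(i,j)$.

Under $\mathbb Q$, the process $Z$ has law $\mathbb P_{n,z}$. Under $\mathbb Q'$, the process $Z'$ has law $\mathbb P_{n,z'}$. Until the first alarm, $Z'-Z$ follows the rules (i)–(iii). Continuing with fresh randomness after that alarm, we obtain under $\mathbb Q$ a copy of $Y$ with two properties: $|u_k^*|\le|u_k|$, and $Y_k=Z'_k-Z_k$ whenever there was no alarm before step $k$.

The two laws differ only in the conditional distributions of the $B_k(i)$. Moreover, $u_k^*\ne0$ implies $m_k(i)\ge\delta\Lambda_k$ for all $i$. The chain rule for relative entropy and Lemma 4.2 give

$$H(\mathbb Q\,|\,\mathbb Q')\le C_\delta I . \tag{4.5}$$

Since $1/\Lambda_k\le R_n$ for $k\ge n$, the same lemma bounds the $\mathbb Q$-probability of a wrap-around by $C_\delta(1+I)R_n$.

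Suppose that there is no wrap-around, and that $Z_k(i)\ge2\delta\Lambda_k$ and $|Y_k|\le\delta\Lambda_k$ for all $n\le k<N$ and all $i$. By induction on $k$, no alarm is raised. Consequently,

$$\mathbb Q(Z_N\ne Z'_N)\le\varepsilon+C_\delta(1+I)R_n . \tag{4.6}$$

Let $\phi=f_N(Z'_N)\in[0,1]$. The Markov property gives

$$f_n(z)=\mathbb E_{\mathbb Q}f_N(Z_N)\le\mathbb Q(Z_N\ne Z'_N)+\mathbb E_{\mathbb Q}\phi,\qquad \mathbb E_{\mathbb Q'}\phi=f_n(z').$$

For $t>0$, the entropy inequality gives

$$t\,\mathbb E_{\mathbb Q}\phi\le H(\mathbb Q\,|\,\mathbb Q')+\log\mathbb E_{\mathbb Q'}e^{t\phi}\le H(\mathbb Q\,|\,\mathbb Q')+\log\big(1+e^tf_n(z')\big).$$

Take $t=|\log f_n(z')|$, or let $t\to\infty$ if $f_n(z')=0$. Together with (4.5) and (4.6), this proves the lemma. ∎

## 5. The law of the limit and the fluctuations around it

*Proof of Theorem 2.3.* By Lemma 3.1(c), only absolute continuity remains to be proved. We cover the event of survival by countably many events, on each of which $W$ has an integrable Fourier transform.

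For $t\in\mathbb R^r$, put $h=\sum_jt_jh^j$. Then $\langle t,W\rangle=W^h$ and $\mathcal E_0(h)\asymp|t|^2$. We use the following lemma, whose proof is given below.

**Lemma 5.1.** *There is $\alpha>0$ such that, for every $t$ with $|t|$ sufficiently large, some time $k=k(t)$ satisfies*

$$R_k\le C|t|^{-\alpha},\qquad \big|\mathbb E(e^{\mathrm i\langle t,W\rangle}\mid\mathcal F_k)\big|\le\exp(-cX_k/R_k).$$

We also need a bound on downward deviations. Let $k\le l$. Given $\mathcal F_k$, the variable $X_l$ is a sum of independent non-negative terms. Their means add up to $X_k$. By Lemma 3.1(a), their second moments add up to at most $CX_kR_k$. Hence, for $s>0$,

$$\mathbb E(e^{-sX_l}\mid\mathcal F_k)\le\exp(-sX_k+Cs^2X_kR_k).$$

Taking $s$ to be a small multiple of $1/R_k$, we obtain

$$\mathbb P\big(X_l\le\tfrac23X_k\mid\mathcal F_k\big)\le\exp(-cX_k/R_k). \tag{5.1}$$

Let $n_j=\min\{n:R_n\le2^{-j}\}$. Fix $j_0$, and define

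$$E_j=\{X_{n_i}\ge(2/3)^i\text{ for all }j_0\le i\le j\},\qquad E_\infty=\bigcap_jE_j .$$

By (5.1), $\mathbb P(E_j\setminus E_{j+1})\le\exp(-c(4/3)^j)$. Therefore

$$\mathbb P(E_j\setminus E_\infty)\le C\exp(-c(4/3)^j).$$

For large $|t|$, let $k=k(t)$, and let $j$ be the largest integer with $n_j\le k$. Then $2^{-j-1}<R_k\le2^{-j}$, so $2^j\ge c|t|^\alpha$ and $j\ge j_0$. Since $E_j\in\mathcal F_k$, Lemma 5.1 and (5.1) give

$$
\begin{aligned}
\big|\mathbb E(e^{\mathrm i\langle t,W\rangle};E_\infty)\big|
&\le\mathbb P(E_j\setminus E_\infty)+\mathbb P\big(E_j,\ X_k\le(2/3)^{j+1}\big)+e^{-c(4/3)^j}\\
&\le Ce^{-c(4/3)^j}.
\end{aligned}
$$

The right-hand side is at most $C\exp(-c|t|^{\alpha'})$ for some $\alpha'>0$, and so it is integrable in $t$. Thus the law of $W$ restricted to $E_\infty$ has a density. As $j_0$ varies, the events $E_\infty$ cover $\{X>0\}$. ∎

*Proof of Lemma 5.1.* Write $\mathcal E_k=\mathcal E_k(h)$, and put

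$$\phi_k(i)=\mathbb E_{k,e_i}e^{\mathrm iW^h},\qquad s_k(i)=1-|\phi_k(i)|.$$

Under $\mathbb P_{k,e_i}$, the variable $W^h$ has mean $h_k(i)$ and second moment at most $C\mathcal E_k/\Lambda_k$. Hence

$$s_k(i)+|\operatorname{Im}\phi_k(i)-h_k(i)|\le C\mathcal E_k/\Lambda_k . \tag{5.2}$$

By the branching property and Assumption 2, we have $\phi_k(i)=\varepsilon_0+\zeta$, where

$$\varepsilon_0+|\zeta|\le\mathbb E\prod_j(1-s_{k+1}(j))^{\xi_{k,i}(j)}\le1-(A_ks_{k+1})(i)+C|s_{k+1}|^2 .$$

Also $\varepsilon_0+|\zeta|\le1$ and

$$(\varepsilon_0+|\zeta|)^2-|\varepsilon_0+\zeta|^2=2\varepsilon_0(|\zeta|-\operatorname{Re}\zeta)\ge\varepsilon_0(\operatorname{Im}\zeta)^2.$$

It follows that $|\phi_k(i)|\le\varepsilon_0+|\zeta|-\frac{\varepsilon_0}2(\operatorname{Im}\phi_k(i))^2$. Using (5.2), we get

$$s_k(i)\ge(A_ks_{k+1})(i)+c\,h_k(i)^2-C(\mathcal E_k/\Lambda_k)^2 .$$

Multiply by $\mu_k(i)$, and sum over $i$ and over $k\ge m$. This gives

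$$\langle\mu_m,s_m\rangle\ge c\,\mathcal E_m-C\mathcal E_m^2R_m . \tag{5.3}$$

Choose $c_0>0$ so small that the right-hand side of (5.3) is at least $c\,\mathcal E_m/2$ whenever $\mathcal E_mR_m\le c_0$. Let $m$ be the first time at which $\mathcal E_mR_m\le c_0$. For large $|t|$ we have $m\ge1$, and then (2.1) gives $\mathcal E_mR_m\asymp1$. Thus

$$\max_js_m(j)\ge\frac{c}{\Lambda_mR_m}.$$

Put $k=m-1$. By Assumption 1, $|\phi_k(i)|\le1-\varepsilon_0\max_js_m(j)$ for every $i$. Taking the product over the particles of generation $k$ proves the second assertion.

For the first assertion, suppose that $r=1$. Then $\mathcal E_m\asymp t^2R_m$, so $R_m\le C/|t|$. If $r\ge2$, then (2.1) gives $c_0\ge c\,C^{-m}|t|^2$, so $m\ge c\log|t|$ for large $|t|$. The assertion now follows from Proposition 2.1(b). ∎

*Proof of Theorem 2.4.* Fix a unit vector $t$, and put $a=\Sigma_n^{-1/2}t$ and $g=g^{n,a}$. Then $\mathcal V(g)=1$ and

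$$\langle Z_n-\hat Z_n,a\rangle=\langle Z_0,A_0g_1\rangle+\sum_{k\ge1}\langle\eta_k,g_k\rangle . \tag{5.4}$$

The sequence $g$ satisfies $g_k=A_kg_{k+1}$ for $1\le k<n$. Any weak limit point of these unit vectors, as $n\to\infty$, therefore belongs to $\mathcal H$. It is also orthogonal to $\mathcal H$, and so it is zero. Thus $g_k\to0$ for each fixed $k$. Since $|g_k|^2\le C/\Lambda_k$ and $\Lambda_k\to\infty$, we have $\sup_k|g_k|\to0$. In particular, the first term in (5.4) tends to zero.

Reveal the offspring of the particles one at a time, generation by generation. The series in (5.4) becomes a square-integrable martingale, in a filtration that does not depend on $n$. Its total conditional variance is

$$\sum_{k\ge0}\sum_i\frac{Z_k(i)}{\mu_k(i)}\,w_{k,i},\qquad w_{k,i}=\mu_k(i)\operatorname{Var}\langle\xi_{k,i},g_{k+1}\rangle .$$

The weights $w_{k,i}$ sum to one, and each of them tends to zero. By Lemma 3.1(b), the conditional variance converges to $X$ in $L^1$.

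Let $\bar\xi_{k,i}=\xi_{k,i}-\mathbb E\xi_{k,i}$. The expected Lindeberg sum at level $\epsilon>0$ is at most

$$C\sum_k\Lambda_k|g_{k+1}|^2\cdot\sup_{k,i}\mathbb E\Big(|\bar\xi_{k,i}|^2;\ |\bar\xi_{k,i}|>\epsilon/\sup_j|g_j|\Big).$$

This tends to zero by Assumption 4.

We now use the martingale central limit theorem [8, Corollary 3.1]. For a square-integrable martingale array with nested filtrations, the Lindeberg condition and convergence in probability of the conditional variance to $X$ imply stable convergence to $\sqrt X$ times an independent standard normal variable. We apply it after discarding from each series a tail that is negligible in $L^2$. Since $t$ is arbitrary, the Cramér–Wold device completes the proof. ∎

## 6. Constant rates, random rates and reconstruction

*Proof of Corollary 2.5.* By the Markov property, the distance between the two laws of $Z_n$ equals the distance between the two measures on $\sigma(Z_n,Z_{n+1},\dots)$. By the reverse martingale theorem, this converges to their distance on $\mathcal T$. Now apply Theorem 2.2 with $Z_0$ uniform on $\{z,z'\}$. ∎

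For every tail event $F$ and every $l\ge1$, we have $\mathbb P(F\mid Z_{ln})\to1_F$ almost surely. Thus observing a process only at multiples of a fixed time step does not change its tail σ-algebra, up to null sets. Consequently, Theorems 2.2 and 2.3 apply whenever such a skeleton satisfies Assumptions 1–3. This includes the continuous time processes of [6, Section 5].

*Proof of Corollary 2.6.* (a) For large $l$, the skeleton $(Z_{ln})$ satisfies Assumptions 1–3. Its mean matrix is $A^l$, and its sequence $\Lambda_n$ is $\lambda_1^{ln}$. A solution takes values in the subspace $\bigcap_kA^k\mathbb R^d$, on which $A$ is invertible, so it has the form $A^{-ln}h$. By the Jordan decomposition, $\sum_n\lambda_1^{ln}|A^{-ln}h|^2$ converges exactly when $h\in E$.

(b) The sequence $\lambda_n$ is stationary, and $n^{-1}\log\Lambda_n\to\gamma_1$. The matrices $U_n=\sqrt{\Lambda_n}\,M_{0,n}^{-1}$ form a linear cocycle with exponents $\gamma_1/2-\gamma_j$. The number $r$ is the dimension of the measurable equivariant subspace

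$$V=\Big\{x:\ \sum_n|U_nx|^2<\infty\Big\}.$$

By Oseledets' theorem, $V$ contains the subspace $V^-$ of vectors with negative exponent, and

$$\dim V^-=\#\{j:2\gamma_j>\gamma_1\}.$$

Every vector of $V\setminus V^-$ has exponent zero.

Suppose that $V\ne V^-$. The logarithm of the absolute determinant of the induced cocycle on $V/V^-$ is a sum of integrable stationary terms. Their mean is zero, since it is the sum of the exponents on $V$ minus the sum of those on $V^-$. But $U_n\to0$ on $V$, so this logarithm tends to $-\infty$. This contradicts Kesten's lemma [12], by which a sum of stationary terms that tends to $-\infty$ almost surely does so at least linearly. Hence $V=V^-$. ∎

*Proof of Corollary 2.7.* Here $A_n=m_nQ_n$, $\Lambda_n=m_0\cdots m_{n-1}$, and $v_n$ is a constant vector. The solutions are

$$h_n=(Q_0\cdots Q_{n-1})^{-1}\varphi/\Lambda_n.$$

By Proposition 2.1(b), the stated condition is equivalent to $r\ge2$. If it holds, the mean of $W^h$ is $\varphi(i)$ for an ancestor of type $i$, so the law of $W$ depends on $i$. If it fails, $W$ is a function of the total population sizes, whose law does not depend on $i$. Apply Corollary 2.5. ∎

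## Appendix A. Proof of Proposition 2.1

(a) The matrices

$$\Gamma_k(i,j)=A_k(i,j)\,p_{k+1}(j)/p_k(i)$$

are stochastic, with entries bounded below by a positive constant. Hence they contract the $\ell^1$ norm of vectors with zero sum by a factor $\theta<1$ that does not depend on $k$. The matrix $\Gamma_k$ maps the vector $(x(i)p_k(i))_i$ to $((xA_k)(j)p_{k+1}(j))_j$. Apply this repeatedly to $\Pi_kx$, which satisfies $\langle\Pi_kx,p_k\rangle=0$, and use $p_k(i)\asymp1/\Lambda_k$.

(b) Consider $d+1$ solutions. The linear relations among their $n$-th terms form a non-zero subspace of $\mathbb R^{d+1}$. These subspaces decrease with $n$, so their intersection is non-zero. Thus $r\le d$.

The solution $p$ belongs to $\mathcal H$ exactly when $R_0<\infty$. It remains to show that $R_n\le C\theta^{2n}$ if some $h\in\mathcal H$ is not a multiple of $p$.

The number $b=\langle\mu_n,h_n\rangle$ does not depend on $n$, and $b^2/\Lambda_n\le C\Lambda_n|h_n|^2$. Hence $g=h-bp$ is a non-zero element of $\mathcal H$, and $\langle\mu_n,g_n\rangle=0$ for all $n$. Fix $k$ and $x$ with $\langle x,g_k\rangle=1$. For $n\ge k$, part (a) gives

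$$1=\langle(\Pi_kx)M_{k,n},g_n\rangle\le C\theta^n\Lambda_n|g_n| .$$

Thus $1/\Lambda_n\le C\theta^{2n}\Lambda_n|g_n|^2$. Summing proves the claim.

(c) For $l\ge n$, consider the space of finite sequences $h_k=M_{k,l}h_l$, $n\le k\le l$, with squared norm $\sum_{k=n}^l\Lambda_k|h_k|^2$. Let $\nu_l$ be the norm of the functional $h\mapsto\langle x,h_n\rangle$ on this space, and let $g$ be the element that represents it. Put $a_k=\Lambda_kg_k^T$. Then

$$\sum_{k=n}^la_kM_{k,l}=xM_{n,l},\qquad \sum_{k=n}^l\frac{|a_k|^2}{\Lambda_k}=\nu_l^2 .$$

The first identity says that $x_l=a_l$.

It suffices to show that $\liminf_l\nu_l\le\|x\|_n$. For each $l$, take a sequence of unit norm on which the functional equals $\nu_l$. For each $k$, the $k$-th terms of these sequences are bounded. A diagonal subsequence therefore converges to a solution on $\{n,n+1,\dots\}$, which extends backwards to a solution $h$. By Fatou's lemma, $\mathcal E_n(h)\le1$. Along the subsequence, $\nu_l\to\langle x,h_n\rangle\le\|x\|_n$. ∎

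## Appendix B. Proof of Lemma 4.2

Let $B$ have law $\beta$. If $B\oplus u\ne B+u$, then $|B-\rho m|>\varepsilon_0m/2$ or $|u|>\varepsilon_0m/2$. Chebyshev's inequality gives the second bound.

For the first bound, assume that $u\ne0$, and put $\ell=\log\beta$. Then $|\ell|\le Cm$ on $\{0,\dots,m\}$. This settles the case $|u|>\varepsilon_0m/4$.

In the remaining case, since relative entropy is non-negative,

$$H(\beta\,|\,\beta_u)\le H(\beta\,|\,\beta_u)+H(\beta\,|\,\beta_{-u})=\mathbb E\big[2\ell(B)-\ell(B\oplus u)-\ell(B\oplus(-u))\big].$$

For $0<j<m$,

$$2\ell(j)-\ell(j+1)-\ell(j-1)=\log\frac{(j+1)(m-j+1)}{j(m-j)}\le\frac1j+\frac1{m-j}.$$

If $|B-\rho m|\le\varepsilon_0m/4$, then $B-u$ and $B+u$ lie in $[\varepsilon_0m/2,\ m-\varepsilon_0m/2]$. On this event, the expression under the expectation is at most $Cu^2/m$. By Hoeffding's inequality, the complementary event contributes at most $Cme^{-cm}\le C/m\le Cu^2/m$. ∎

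## References

[1] M. Arnaudon, A. Thalmaier, F.-Y. Wang. Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. *Bull. Sci. Math.* 130 (2006).

[2] J. D. Biggins, H. Cohn, O. Nerman. Multi-type branching in varying environment. *Stochastic Process. Appl.* 83 (1999).

[3] D. Blackwell, D. Kendall. The Martin boundary for Pólya's urn scheme, and an application to stochastic population growth. *J. Appl. Probab.* 1 (1964).

[4] H. Cohn, Q. Wang. Multitype branching limit behavior. *Ann. Appl. Probab.* 13 (2003).

[5] M. Cranston, S. Orey, U. Rösler. The Martin boundary of two dimensional Ornstein–Uhlenbeck processes. In *Probability, Statistics and Analysis*, Cambridge University Press, 1983.

[6] D. Dolgopyat, P. Hebbar, L. Koralov, M. Perlman. Multi-type branching processes with time-dependent branching rates. *J. Appl. Probab.* 55 (2018).

[7] I. Grama, Q. Liu, E. Pin. A Kesten–Stigum type theorem for a supercritical multitype branching process in a random environment. *Ann. Appl. Probab.* 33 (2023).

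[8] P. Hall, C. C. Heyde. *Martingale Limit Theory and Its Application.* Academic Press, 1980.

[9] S. Janson. Functional limit theorems for multitype branching processes and generalized Pólya urns. *Stochastic Process. Appl.* 110 (2004).

[10] O. D. Jones. On the convergence of multitype branching processes with varying environments. *Ann. Appl. Probab.* 7 (1997).

[11] G. Kersting. A unifying approach to branching processes in a varying environment. *J. Appl. Probab.* 57 (2020).

[12] H. Kesten. Sums of stationary sequences cannot grow slower than linearly. *Proc. Amer. Math. Soc.* 49 (1975).

[13] H. Kesten, B. P. Stigum. A limit theorem for multidimensional Galton–Watson processes. *Ann. Math. Statist.* 37 (1966).

[14] H. Kesten, B. P. Stigum. Additional limit theorems for indecomposable multidimensional Galton–Watson processes. *Ann. Math. Statist.* 37 (1966).

[15] J.-C. Lootgieter. La σ-algèbre asymptotique d'une chaîne de Galton–Watson. *Ann. Inst. H. Poincaré B* 13 (1977).

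[16] E. Mossel, Y. Peres. Information flow on trees. *Ann. Appl. Probab.* 13 (2003).

[17] E. Priola, J. Zabczyk. Liouville theorems for non-local operators. *J. Funct. Anal.* 216 (2004).
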